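# Strong optimal controls for the stochastic Landau–Lifshitz–Gilbert equation: generic existence, uniqueness, and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzeźniak, Gokhale and Manna proved that a tracking problem for the one-dimensional stochastic Landau–Lifshitz–Gilbert equation has an optimal control. Their controls obey a prescribed eighth-moment bound, and the probability space is part of the unknown. They left open the problem on a fixed probability space. We remove the moment bound. We prove that, for a dense $G_\delta$ set of sphere-valued targets, the optimal control is unique, is adapted to the driving Brownian motion, and is the limit of every minimizing sequence. We then show that genericity cannot be dropped: for a smooth terminal cost and a target with only three possible paths, the infimum on Wiener space is not attained. For deterministic targets we show that every optimal control is a Markov feedback.

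## 1. Introduction

### 1.1 The problem

Let $\mathcal O$ be a bounded interval, let $T,\alpha>0$, and put $\beta=1+\alpha^2$. The spaces $L^2$ and $H^1$ consist of $\mathbb R^3$-valued functions on $\mathcal O$. We write $|\cdot|_2$ for the $L^2$ norm and $A=-\partial_x^2$ for the Neumann Laplacian. Put $\mathbb S=H^1(\mathcal O;S^2)$ and $\mathcal U=L^2(0,T;L^2)$, and let $\|\cdot\|$ be the norm of $\mathcal U$.

Fix $m_0\in\mathbb S$ and $h\in H^1$, and set
$$B(v)w=v\times w-\alpha\,v\times(v\times w),\qquad G(v)=B(v)h,\qquad F(v)=\tfrac12DG(v)G(v).$$
In Itô form, the controlled equation is
$$dm=\big[B(m)(m_{xx}+u)+F(m)\big]dt+G(m)\,dW,\qquad m_x|_{\partial\mathcal O}=0,\qquad m(0)=m_0.\tag{1.1}$$

A *control* $\pi$ consists of a filtered probability space satisfying the usual conditions, a real Brownian motion $W$ for that filtration, and a progressively measurable $u$ with $E\|u\|^2<\infty$. It is *strong* if $u$ is adapted to the completed filtration of $W$.

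Fix $R\in(0,\infty]$ and $R_p\in(0,\infty]$ for $p\ge1$. A control is *admissible* if $|u(t)|_2\le R$ a.e. and $E\|u\|^{2p}\le R_p$ for all $p$. All these constants may be infinite.

Let $\mathcal H$ be the space of predictable $H^1$-valued processes $y$ on Wiener space with
$$\|y\|_{\mathcal H}^2=E\int_0^T|y|_{H^1}^2\,dt<\infty.$$
On any other probability space, $y$ means $y(W)$. The set $\mathcal T\subset\mathcal H$ of $\mathbb S$-valued *targets* is complete for each of the metrics
$$d_2(y,y')=\|y-y'\|_{\mathcal H},\qquad d_\infty(y,y')=d_2(y,y')+\|y-y'\|_{L^\infty(\Omega\times(0,T)\times\mathcal O)}.$$

Let $\Psi:\mathbb S\to[0,\infty)$ be bounded and continuous for the $L^2$ distance. For $y\in\mathcal H$ put
$$J_y(\pi)=E\int_0^T|m-y|_{H^1}^2\,dt+E\|u\|^2+E\Psi(m(T)),\qquad \Lambda(y)=\inf_{\pi\text{ admissible}}J_y(\pi).\tag{1.2}$$
An admissible control attaining $\Lambda(y)$ is *optimal*.

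### 1.2 Previous results

- Dunst, Majee, Prohl and Vallet [2] obtained optimal controls in the weak formulation for a model without the damping terms in the control and the noise. Their controls are bounded and penalized in $H^1$.
- Brzeźniak, Gokhale and Manna [1, Theorem 3.7, Assumption 9.3] proved that (1.1)–(1.2) has an optimal control when $R=\infty$ and $R_4<\infty$.
- Gokhale [3] obtained relaxed optimal controls in dimensions up to three, for running costs dominating the fifth power of an inf-compact function of the control.

In these works the optimizer lives on a probability space produced by compactness. The problem on a given probability space is formulated, but not treated, in [1, Remark 9.5]. I know of no existence, uniqueness or nonexistence result for it.

### 1.3 New results

**Theorem 1 (all targets).** *Let $y\in\mathcal H$.*

*(a) An optimal control exists, with or without constraints. For this part, $\Psi\ge0$ need only be lower semicontinuous.*

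*(b) $\Lambda(y)$ is also the infimum of $J_y$ over strong admissible controls.*

*(c) Suppose $y$ is deterministic and all $R_p=\infty$. Then every optimal control satisfies $u(t)=\Gamma(t,m(t))$ a.e. for some Borel map $\Gamma:[0,T]\times\mathbb S\to L^2$.*

The next two theorems are the main results.

**Theorem 2 (generic strong existence and uniqueness).** *For arbitrary $\mathcal O,T,\alpha,m_0,h,\Psi$ and constraints, there is a set $\mathcal G\subset\mathcal T$ which is a dense $G_\delta$ for both $d_2$ and $d_\infty$ and has the following property. For each $y\in\mathcal G$ there is a predictable process $u^*$ on Wiener space such that:*

*(i) on every filtered space carrying a Brownian motion $W$, the strong control $u^*(W)$ is optimal;*

*(ii) every optimal control, on any probability space, satisfies $u=u^*(W)$;*

*(iii) if $\pi_n$ are admissible and $J_y(\pi_n)\to\Lambda(y)$, then $E\|u_n-u^*(W_n)\|^2\to0$.*

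**Theorem 3 (genericity is necessary).** *Let $\mathcal O=(0,1)$, $e=(0,0,1)$, $m_0\equiv e$ and $h\equiv\kappa e$. Let $R,R_p\in[1,\infty]$. For every $\alpha>0$ there are $\kappa_0>0$ and a smooth function $\psi\ge0$ on the closed unit ball of $\mathbb R^3$ with the following property.*

*For $\Psi(m)=\psi(\int_0^1m\,dx)$ and every $|\kappa|\le\kappa_0$, there are $T>0$ and $y\in\mathcal T$ such that the infimum of $J_y$ over strong admissible controls is not attained. The target $y$ is independent of $x$, takes only the values $\pm e$, and has three possible paths.*

Thus the problem of [1, Remark 9.5] is uniquely solvable for generic targets, but is not always solvable. The targets constructed in Theorem 2 are in general random. Whether every *deterministic* target admits a strong optimal control is not decided here.

Theorem 1 adapts classical compactness, randomization and mimicking ideas [4, 5, 6]. Theorem 2 is in the tradition of generic existence in nonconvex optimization [7, 8]. Its particular difficulties are that strong controls are not closed under convergence in law and that the targets must stay on the sphere.

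The obstruction in Theorem 3 is of Tsirelson's type [9]. Earlier control examples put Tsirelson's drift into the data of the problem [10, §5.1], or concern control of the diffusion coefficient [11]. Here the dynamics are prescribed, and the cost is smooth in the state and quadratic in the control. The obstruction has to be produced by the optimization itself.

## 2. The state equation

For $|v|=1$, let $P_v$ be the orthogonal projection onto $v^\perp$. Then $B(v)^{\mathsf T}B(v)=B(v)B(v)^{\mathsf T}=\beta P_v$. For $m\in\mathbb S\cap D(A)$,
$$B(m)m_{xx}=\alpha m_{xx}+\alpha|m_x|^2m+(m\times m_x)_x.\tag{2.1}$$
A *solution* is an adapted process with paths in $C([0,T];\mathbb S)\cap L^2(0,T;D(A))$ that satisfies (1.1) in $L^2$.

We use two facts from [1]. First, if $\|u\|$ is bounded, a solution exists on the given filtered space [1, Theorems 3.5 and 7.5, Lemma 8.1]. Second, two solutions with the same control satisfy [1, §7]
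$$d|m-m'|_2^2\le C\big(1+|m_x|_2^4+|m'_x|_2^4+|u|_2^2\big)|m-m'|_2^2\,dt+d(\text{local martingale}).$$
This gives pathwise uniqueness, also up to a stopping time.

For a general control, let
$$\tau_k=\inf\Big\{t:\int_0^t|u|_2^2\,ds\ge k\Big\}\wedge T.$$
Patching the solutions for $u1_{[0,\tau_k]}$ gives a unique solution for $u$. By the Yamada–Watanabe theorem [12], it is adapted to the filtration of $(W,u)$, and the law of $(W,u)$ determines that of $(W,u,m)$.

Apply Itô's formula in the triple $D(A)\subset H^1\subset L^2$ [13, Theorem 4.2.5]. We have
$$\langle m_{xx},B(m)m_{xx}\rangle=\alpha|m\times m_{xx}|_2^2,\qquad |\langle m_{xx},B(m)u\rangle|\le\sqrt\beta\,|m\times m_{xx}|_2|u|_2.$$
Therefore
$$d|m_x|_2^2+\alpha|m\times m_{xx}|_2^2\,dt\le C(1+|m_x|_2^2+|u|_2^2)\,dt+N\,dW,\qquad |N|\le C(1+|m_x|_2^2).\tag{2.2}$$
Localization and the Burkholder–Davis–Gundy and Gronwall inequalities give, for $p=1,2$,
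$$E\Big(\sup_t|m_x|_2^2+\int_0^T|m\times m_{xx}|_2^2\,dt\Big)^p\le C\big(1+E\|u\|^{2p}\big).\tag{2.3}$$

Put $X=C([0,T];L^2)\cap L^2(0,T;H^1)$.

**Lemma 2.1.** *For each $L_0$, the laws of the solutions with $E\|u\|^2\le L_0$ are tight on $X$. Any sequence $\pi_n$ of such controls has a subsequence for which copies of $(W_n,u_n,m_n)$ on one probability space satisfy, almost surely,*
$$W_n\to W\text{ uniformly},\qquad u_n\rightharpoonup u\text{ in }\mathcal U,\qquad m_n\to m\text{ in }X.$$
*Here $(W,u)$ is a control and $m$ is its solution. Admissibility passes to the limit, and each of the three terms of $J_y$ is lower semicontinuous along the subsequence.*

*Proof.* We have $|m_{xx}|_2^2=|m\times m_{xx}|_2^2+|m_x|_{L^4}^4$. The boundary condition gives $|m_x|_{L^4}^4\le2|m_x|_2^3|m_{xx}|_2$. Hence
$$|m_{xx}|_2^2\le2|m\times m_{xx}|_2^2+4|m_x|_2^6.$$
By (2.3) and the equation, the solutions are bounded in probability in
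$$L^\infty(0,T;H^1)\cap L^2(0,T;D(A))\cap C^{1/4}([0,T];L^2).$$
This space embeds compactly in $X$, by the Arzelà–Ascoli theorem and interpolation.

Embed $\mathcal U$ compactly in a larger Hilbert space, and apply Skorokhod's theorem to $(W_n,u_n,\|u_n\|,m_n)$. This gives the stated convergences. Independence of increments from the past passes to the limit, so $W$ is a Brownian motion for the filtration of $(W,u,m)$.

Test (1.1) against a smooth function and use (2.1). The drift terms converge almost surely. The stochastic integrals converge in probability, because $W_n\to W$ and $G(m_n)\to G(m)$ uniformly in time [14, Lemma 2.1]. The limit has paths in $L^2(0,T;D(A))$ by lower semicontinuity, and then in $C([0,T];\mathbb S)$ by [13, Theorem 4.2.5]. So $m$ is the solution for $(W,u)$.

For every square-integrable Hilbert-valued map $f$ on Wiener space,
$$E|f(W_n)-f(W)|^2\to0.\tag{2.4}$$
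To see this, approximate $f$ in $L^2$ by bounded continuous maps and use that all $W_n$ have the same law. The remaining claims follow from (2.4) with $f=y$, weak lower semicontinuity, and Fatou's lemma. ∎

We record a consequence:
$$\text{if }\sup_n\|u_n\|\le C\text{ and }(W_n,u_n)\to(W,u)\text{ in law in }C[0,T]\times\mathcal U,\text{ then }J_y(\pi_n)\to J_y(\pi).\tag{2.5}$$
Indeed, uniqueness in law identifies every limit in Lemma 2.1, and (2.3) with $p=2$ gives uniform integrability.

## 3. Proof of Theorem 1

**(a)** If $\Lambda(y)<\infty$, apply Lemma 2.1 to a minimizing sequence. Otherwise every admissible control is optimal.

**(b)** We approximate an admissible control in three steps, each of which preserves admissibility.

First replace $u$ by $u1_{[0,\tau_k]}$. The new solution $m^k$ equals $m$ up to $\tau_k$. Estimate (2.2), restarted at $\tau_k$, gives
$$E\big[1_{\tau_k<T}\sup_t|m^k_x|_2^2\big]\le CE\big[1_{\tau_k<T}(1+\sup_t|m_x|_2^2)\big]\to0.$$
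So the costs converge, and we may assume that $\|u\|$ is bounded.

Next let $t_i=iT/N$. Replace $u$ by zero on $[0,t_1]$, and on $(t_i,t_{i+1}]$ by its average $a_i$ over $(t_{i-1},t_i]$. This does not increase $\|u\|$, and the result tends to $u$ in $\mathcal U$. By (2.5), we may assume that $u$ has this form.

The conditional law of $a_i$ given $(W,a_1,\dots,a_{i-1})$ depends on $W$ only through $W_{\cdot\wedge t_i}$. Realize these conditional laws successively. We may then assume $a_i=f_i(W_{\cdot\wedge t_i},\zeta)$, where the $f_i$ are Borel and $\zeta$ is a standard Gaussian variable independent of $W$.

For $0<\delta<T/N$, put $W^\delta_t=W_{t+\delta}-W_\delta$ and
$$u^\delta(t)=\sum_{i=1}^{N-1}f_i\big(W^\delta_{\cdot\wedge t_i},\,W_\delta/\sqrt\delta\big)\,1_{(t_i+\delta,\,t_{i+1}+\delta]}(t),\qquad t\le T.$$
This control is strong. It has the law of $u$ delayed by $\delta$, so it is admissible. As $\delta\to0$, $(W,u^\delta)\to(W,u)$ in law, and (2.5) finishes the proof.

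**(c)** Let $\pi$ be optimal. Condition $u$ on $(t,m(t))$ under $dt\otimes P$. This gives a Borel map $\Gamma$ such that
$$\gamma(t):=\Gamma(t,m(t))=E[u(t)\mid m(t)]\quad\text{for a.e. }t.$$
Put $v=u-\gamma$. Then $E\|u\|^2=E\|\gamma\|^2+E\|v\|^2$, and we must show that $v=0$.

There are partitions $(t_i)=(t_i^n)$ of $[0,T]$, with mesh tending to zero, such that
$$\sum_i\int_{t_i}^{t_{i+1}}E\big|E[v(t)\mid m(t_i)]\big|_2^2\,dt\to0.\tag{3.1}$$
Indeed, take a shifted uniform grid. For almost every shift and $i\geq1$, the integrand is at most $E|v(t)-v(t_i)|_2^2$. The average over the shift tends to zero by continuity of translations in $L^2$. The first interval contributes $o(1)$.

Let $Q_i(z,\cdot)$ be the conditional law of the segment $(W-W_{t_i},u,m)|_{[t_i,t_{i+1}]}$ given $m(t_i)=z$. Concatenate segments, drawing the $i$-th from $Q_i$ at the current state. Under $Q_i(z,\cdot)$, for almost every $z$, the first component is a Brownian motion for the filtration of the segment, and the equation holds.

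We therefore obtain an admissible control $\pi_n$ with solution $m_n$. By induction, each of its segments has the same law as under $\pi$. Put $\gamma_n(t)=\Gamma(t,m_n(t))$ and $v_n=u_n-\gamma_n$. The three terms of the cost are unchanged, and $E\|\gamma_n\|^2=E\|\gamma\|^2$.

For $\phi\in\mathcal U$, let $Z_i=\int_{t_i}^{t_{i+1}}\langle v_n,\phi\rangle dt$. Its conditional expectation given the earlier segments is $E[Z_i\mid m_n(t_i)]$. By (3.1), the sum of these conditional expectations tends to zero in $L^1$. The remaining martingale has variance at most
$$\sum_iEZ_i^2\le E\|v\|^2\,\max_i\int_{t_i}^{t_{i+1}}|\phi|_2^2\,dt\to0.$$
Thus $\langle v_n,\phi\rangle_{\mathcal U}\to0$ in probability.

Let $\pi_\infty$ be a limit given by Lemma 2.1. The coordinates of $\gamma_n$ in an orthonormal basis of $\mathcal U$ converge in probability to those of $u_\infty$. Fatou's lemma gives $E\|u_\infty\|^2\le E\|\gamma\|^2$. Hence $J_y(\pi_\infty)\le J_y(\pi)-E\|v\|^2$, and optimality forces $v=0$. ∎

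## 4. Proof of Theorem 2

Let $\mathcal G_k$ be the set of $y\in\mathcal T$ for which there are $\delta>0$ and a strong control, with solution $m^*$, such that every admissible $\pi$ satisfies
$$J_y(\pi)<\Lambda(y)+\delta\quad\Longrightarrow\quad E\|m-m^*(W)\|^2\le1/k.\tag{4.1}$$
The triangle inequality gives $|J_y^{1/2}-J_{y'}^{1/2}|\le d_2(y,y')$, and the same bound holds for $\Lambda^{1/2}$. So $\mathcal G_k$ is open for both metrics.

**Density.** The idea is that $|m-m^*|_2^2$ is affine in $m$ on $\mathbb S$. A penalty of this form can therefore be absorbed into the target. A fast oscillation then returns the target to the sphere.

Fix $y\in\mathcal T$ and $0<\mu<1/4$. Put $y^0=(1-\mu)y\in\mathcal H$ and $\delta=\mu/(8k)$. By Theorem 1(b), there is a strong admissible $\pi^*$, with solution $m^*$, such that $J_{y^0}(\pi^*)\le\Lambda(y^0)+\delta$. Define
$$g=(1+A)^{-1}m^*,\qquad v=y^0+\tfrac\mu2\,g.$$
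The operator $(1+A)^{-1}$ has a positive kernel and preserves constants, so $|g|\le1$ pointwise. Also $|g|_{H^1}\le|\mathcal O|^{1/2}$. For $m\in\mathbb S$,
$$\langle m,g\rangle_{H^1}=\langle m,m^*\rangle_{L^2}=|\mathcal O|-\tfrac12|m-m^*|_2^2.\tag{4.2}$$

Pointwise, $1-\frac32\mu\le|v|\le1-\frac12\mu$. Let $\hat v=v/|v|$. At the left endpoint of $\mathcal O$, choose a unit vector $\nu\perp\hat v$ as a Borel function of $\hat v$. Extend it by solving
$$\nu_x=-(\nu\cdot\hat v_x)\hat v.$$
Then $\nu$ is predictable, $|\nu|=1$, $\nu\perp v$ and $|\nu_x|\le C|v_x|$. Put
$$r=\sqrt{1-|v|^2}\;\nu,\qquad y_n(t)=v(t)+(-1)^{\lfloor nt\rfloor}r(t).$$
Thus $|y_n|=1$.

Since $|y|=1$, we have $|(|v|^2)_x|\le C\mu(|y_x|+|g_x|)$. It follows that $|r|\le C\sqrt\mu$ and $|r_x|\le C\sqrt\mu\,(|y_x|+|g_x|)$. Hence $y_n\in\mathcal T$ and
$$d_\infty(y_n,y)\le C\sqrt\mu\,(1+\|y\|_{\mathcal H}),\tag{4.3}$$
with $C$ independent of $\mu$, $n$ and $\pi^*$.

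Expanding the square and using (4.2), we get
$$J_{y_n}(\pi)=J_{y^0}(\pi)+\tfrac\mu2E\|m-m^*\|^2-2\mathcal E_n(\pi)+c_n,\tag{4.4}$$
where $c_n$ does not depend on $\pi$ and
$$\mathcal E_n(\pi)=E\int_0^T(-1)^{\lfloor nt\rfloor}\langle m,r\rangle_{H^1}dt.$$

Let $L_0=\delta+\sup_nJ_{y_n}(\pi^*)<\infty$. We claim that $\mathcal E_n\to0$ uniformly over controls with $E\|u\|^2\le L_0$. For a compact set $\mathcal K\subset L^2(0,T;H^1)$, (2.3) gives
$$|\mathcal E_n(\pi)|\le E\sup_{f\in\mathcal K}\Big|\int_0^T(-1)^{\lfloor nt\rfloor}\langle f,r\rangle_{H^1}dt\Big|+C\Big(E\,1_{m\notin\mathcal K}\int_0^T|r|_{H^1}^2dt\Big)^{1/2}.$$
The law of $r$ is fixed. So, by Lemma 2.1, a suitable $\mathcal K$ makes the last term uniformly small. The first term does not depend on $\pi$. It tends to zero by dominated convergence, because $(-1)^{\lfloor nt\rfloor}r\rightharpoonup0$ in $L^2(0,T;H^1)$ almost surely. This proves the claim.

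Choose $n$ so that $2|\mathcal E_n|\le\delta$ on this class. Suppose $\pi$ is admissible and $J_{y_n}(\pi)<\Lambda(y_n)+\delta$. Then $J_{y_n}(\pi)<J_{y_n}(\pi^*)+\delta\le L_0$, and (4.4) yields
$$J_{y^0}(\pi)+\tfrac\mu2E\|m-m^*\|^2\le J_{y^0}(\pi^*)+3\delta\le J_{y^0}(\pi)+4\delta.$$
This is (4.1), so $y_n\in\mathcal G_k$. By (4.3), $\mathcal G_k$ is dense for both metrics. By Baire's theorem, $\mathcal G=\bigcap_k\mathcal G_k$ is a dense $G_\delta$ for both.

**Proof of (i) and (ii).** Let $y\in\mathcal G$, and let $m_k^*$ be the processes in (4.1). An optimal control exists by Theorem 1(a). For every optimal control, $m_k^*(W)\to m$ in $L^2(\Omega;\mathcal U)$. Hence all optimal states are one and the same adapted functional of $W$. By (1.1), so are the processes $\int_0^tB(m)u\,ds$.

Replacing $u$ by $P_mu$ preserves the state and admissibility, so optimality gives
$$u=P_mu=\beta^{-1}B(m)^{\mathsf T}\big(B(m)u\big).$$
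Therefore $u=u^*(W)$ for a single predictable $u^*$. This proves (ii). Part (i) follows because cost and admissibility depend only on the law of $(W,u)$.

**Proof of (iii).** Apply Lemma 2.1 to any subsequence. The limit is optimal, so $u=u^*(W)$. The three terms of the cost are lower semicontinuous and their sum converges. Hence $E\|u_n\|^2\to E\|u\|^2$. Since $u_n\rightharpoonup u$ in $L^2(\Omega;\mathcal U)$, the convergence is strong. Finally, apply (2.4) with $f=u^*$. ∎

## 5. Proof of Theorem 3

The example is invariant under the half-turn about $e$. At each of a sequence of times $t_k\downarrow0$, the past noise selects a line through $e$ along which it pays to move. The controller must orient these lines consistently with one another. We arrange that no consistent orientation is a function of $W$.

Throughout, $\mathcal O=(0,1)$, $m_0\equiv e$, $h\equiv\kappa e$, $|\kappa|\le1$, and $\Psi(m)=\psi(\int m\,dx)$. Targets have the form $y=\sigma(t)e$, with $\sigma$ predictable and $\{\pm1\}$-valued.

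### 5.1 Reduction to one spin

A control $b$ independent of $x$ has a solution $n$ independent of $x$, given by
$$dn=[B(n)b+F(n)]\,dt+G(n)\,dW\quad\text{on }S^2.\tag{5.1}$$

**Lemma 5.1.** *There is $c_0=c_0(\alpha)\in(0,1]$ such that, if $T\le c_0$ and $|\nabla\psi|\le c_0$, every optimal control is independent of $x$ and satisfies $|u|\le1$.*

*Proof.* Constants in this proof depend only on $\alpha$. Let $\bar u=\int u\,dx$, and let $b$ be its projection onto the closed unit ball. Then $b$ is admissible. Put
$$\Delta=|u|_2^2-|b|^2,\qquad\Xi=E\int_0^T(\Delta+|m_x|_2^2)\,dt.$$
Both $|u-b|_2^2$ and $|\bar u-b|$ are at most $\Delta$.

Repeat the proof of (2.2) with $u=b+(u-b)$, and integrate the term containing $b$ by parts. Since $b$ and $h$ are constant in $x$,
$$d|m_x|_2^2\le C(\Delta+|m_x|_2^2)\,dt+N\,dW,\qquad|N|\le C|m_x|_2^2.$$
As $m_x(0)=0$, the Burkholder–Davis–Gundy inequality gives $E\sup_t|m_x|_2^2\le C\Xi$.

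Let $M=\int m\,dx$. For a polynomial $Q$, Taylor's formula and Poincaré's inequality give $|\int Q(m)\,dx-Q(M)|\le C_Q|m_x|_2^2$. Moreover,
$$\int B(m)u\,dx-B(M)b=\Big(\int B(m)\,dx-B(M)\Big)b+\int(B(m)-B(M))(u-b)\,dx+B(M)(\bar u-b).$$
Integrating (1.1) in $x$ and using (2.1), we obtain
$$dM=[B(M)b+F(M)+r_1]\,dt+[G(M)+r_2]\,dW,$$
with $|r_1|\le C(\Delta+|m_x|_2^2)$ and $|r_2|\le C|m_x|_2^2$. Comparison with (5.1) gives
$$E\sup_t|M-n|\le C\sqrt T\,E\sup_t|M-n|+C\Xi.$$
So $E\sup_t|M-n|\le C\Xi$ for small $T$.

Finally, $|m-y|_{H^1}^2=|m_x|_2^2+2-2M\cdot y$. Therefore
$$J_y(u)-J_y(b)\ge\Xi-C(2T+\sup|\nabla\psi|)\,\Xi\ge\Xi/2$$
if $c_0$ is small. An optimal control has $\Xi=0$, and so $u=b$. ∎

From now on, controls are strong, $\mathbb R^3$-valued and bounded by $1$. Since $F(e)=G(e)=0$, Gronwall's lemma gives, for $t\le1$ and any starting point $n_0$,
$$E|n_t-e|^2\le C(|n_0-e|+t)^2,\qquad E\Big|n_t-n_0-B(e)\int_0^tb\,ds\Big|\le C\sqrt t\,(|n_0-e|+t).\tag{5.2}$$

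### 5.2 Value functions

Identify $e^\perp$ with $\mathbb C$, and write $(z,x_3)$ for points of $\mathbb R^3$. A function is *even* if it is invariant under $z\mapsto-z$. Our $\psi$ will be smooth and even, with $|\nabla\psi|\le c_0$.

A *value function* is a function $g=\inf_bI(\cdot,b)$ on $S^2$, where
$$I(n_0,b)=E\Big[\int_0^{T'}\big(|b|^2+|n-\sigma e|^2\big)dt+\psi(n_{T'})\Big]$$
for some horizon $T'\le c_0$ and some sign process $\sigma$.

The usual moment bounds for the derivatives of the flow of (5.1) give $|\nabla I(\cdot,b)|\le C(\alpha)c_0$. They also bound the second derivatives in terms of $\alpha$ and $\psi$ only. Decrease $c_0$ so that $C(\alpha)c_0\le2/\sqrt\beta$ and $c_0\le1/\beta$.

All value functions then belong to the convex class $\mathcal S$ of even, $2/\sqrt\beta$-Lipschitz functions that are semiconcave with a fixed constant $L=L(\alpha,\psi)$. This means that the superdifferential $D^+g(n)\subset n^\perp$ is nonempty, and
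$$g(n')\le g(n)+p\cdot(n'-n)+L|n'-n|^2\qquad\text{for }p\in D^+g(n).\tag{5.3}$$

We use two standard properties [15, §3.3]. The map $D^+g$ is upper semicontinuous with compact convex values. The directional derivative of $g$ is the minimum over $D^+g$.

The set $K[g]:=D^+g(e)$ is symmetric. With $\varphi_K(v)=\max_{p\in K}p\cdot v$, we therefore have
$$g(n)=g(e)-\varphi_{K[g]}(n-e)+o(|n-e|).\tag{5.4}$$
In particular, $K[\cdot]$ takes convex combinations of functions to Minkowski combinations of sets.

For a compact set $K$, let $\rho(K)=\max_{p\in K}|p|$, and let $K^*$ be the set of points attaining this maximum. Write $[\xi]$ for the segment from $-\xi$ to $\xi$, and $d_H$ for Hausdorff distance.

We use dynamic programming only at deterministic times. It holds because freezing the past turns a strong control into a strong control for the shifted Brownian motion. Nearly optimal continuations can be pasted because the functions $I(\cdot,b)$ are uniformly Lipschitz.

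In particular, placing a waiting period of length $t$, with target $e$, before a problem changes its value function $g$ to
$$S_tg(n_0)=\inf_bE\Big[\int_0^t\big(|b|^2+|n-e|^2\big)ds+g(n_t)\Big].$$
The operators $S_t$ form a semigroup and do not increase uniform distances. The next lemma shows that waiting selects the longest supergradients.

**Lemma 5.2.** *Let $g_j\in\mathcal S$ for $j\in\mathbb Z_3$, and let $r\ge0$ and $\delta>0$. Suppose that $K[g_j]^*$ lies within distance $r$ of $\{\pm\xi_j\}$. Then the following holds for all sufficiently small $w>0$.*

*Let $|\kappa|\le1$. Let $\tilde g_j$ be value functions for this $\kappa$, with horizon at most $c_0/2$ and $\sup|\tilde g_j-g_j|\le w^2$. Then there is $s\in[w,2w]$ such that*
$$d_H\big(K[S_s\tilde g_j],[\xi_j]\big)\le r+\delta\qquad\text{for all }j.$$

*Proof.* Use $z$ as a coordinate near $e$. For $g\in\mathcal S$ and $K=K[g]$, we claim that
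$$\frac{S_{wt}g(w\zeta)-g(e)}{w}\longrightarrow U(t,\zeta):=-\max_{p\in K}\Big(p\cdot\zeta+\frac\beta4t|p|^2\Big)\qquad(w\to0),\tag{5.5}$$
uniformly for $0\le t\le2$, $|\zeta|\le1$ and $|\kappa|\le1$.

By (5.2) and (5.4), the quantity minimized in $S_{wt}g(w\zeta)$ equals
$$g(e)+E\Big[\int_0^{wt}|b|^2ds-\varphi_K\Big(w\zeta+B(e)\int_0^{wt}b\,ds\Big)\Big]+o(w),$$
uniformly in $b$. For $p\in K$ we have $|b|^2-p\cdot B(e)b\ge-\beta|p|^2/4$. Equality holds at $b=B(e)^{\mathsf T}p/2$, which has norm at most $1$. This proves (5.5).

The same limit holds with $S_{wt}\tilde g_j$ in place of $S_{wt}g_j$, because the two differ by at most $w^2$.

Suppose $w_i\to0$, $t_i\to t\in[1,2]$, and $p_i\in K[S_{w_it_i}\tilde g_j]$ converges to $p$. Here $\kappa$ and $\tilde g_j$ may vary with $i$. Passing to the limit in (5.3) gives $U(t,\zeta)\le U(t,0)+p\cdot\zeta$, where $U$ is formed with $K=K[g_j]$. The directional derivative of $U(t,\cdot)$ at zero is $-\varphi_{K^*}$. Hence
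$$p\in\operatorname{conv}K[g_j]^*.\tag{5.6}$$
In particular, $\rho(K[S_s\tilde g_j])\le\rho(K[g_j])+o(1)$ uniformly for $s\in[w,2w]$.

By (5.2), the function $s\mapsto S_s\tilde g_j(e)$ is Lipschitz. By (5.5) applied to $S_s\tilde g_j$, its right derivative is $-\frac\beta4\rho(K[S_s\tilde g_j])^2$. Integrating, and using (5.5) for $g_j$, we get
$$\frac1w\int_w^{2w}\sum_j\rho(K[S_s\tilde g_j])^2\,ds\longrightarrow\sum_j\rho(K[g_j])^2.$$

Choose $s$ at which the integrand is at least its mean. Together with the upper bounds, this gives $\rho(K[S_s\tilde g_j])\to\rho(K[g_j])$ for each $j$. By (5.6), the longest vectors of $K[S_s\tilde g_j]$ then approach $K[g_j]^*$. The conclusion follows from this, (5.6), symmetry and convexity. ∎

The next lemma prevents errors from growing when we iterate.

**Lemma 5.3.** *For every $\eta\in(0,1/2)$ there is $\delta(\eta)\in(0,\eta]$ with the following property. Let $a>0$, and let $\xi_\pm/a\in\mathbb C$ lie within $1/10$ of two unit vectors making an angle $\pi/3$. Let $K_\pm$ be symmetric compact convex sets with $d_H(K_\pm,[\xi_\pm])\le\delta(\eta)a$. Then there are $q$ and $\xi'$ such that*
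$$|q-\tfrac12|\le\eta,\qquad\big(qK_++(1-q)K_-\big)^*=\{\pm\xi'\},\qquad\big|\xi'-\tfrac12(\xi_++\xi_-)\big|\le\eta a.$$

*Proof.* Take $a=1$, and write $K_q=qK_++(1-q)K_-$. The vectors $\xi_\pm$ are uniformly linearly independent, and $\xi_+\cdot\xi_->1/4$. On $[-1,1]^2$, the function $|s_+\xi_++s_-\xi_-|$ is maximal only at $\pm(1,1)$.

Consequently, for $|q-\frac12|<\delta$, every point of $K_q^*$ has, up to sign, the form $qp_++(1-q)p_-$ with $p_\pm\in K_\pm$ and $p_\pm=\xi_\pm+o(1)$ as $\delta\to0$. This is uniform in the data, by compactness. It remains to obtain uniqueness.

The function
$$q\mapsto\rho(K_q)=\max_{|v|=1}\big[q\varphi_{K_+}(v)+(1-q)\varphi_{K_-}(v)\big]$$
is convex. Choose a point of differentiability $q$ with $|q-\frac12|<\delta$.

Let $v$ be the direction of a point of $K_q^*$ of the above form. Then $p_\pm\cdot v=\varphi_{K_\pm}(v)$, and the affine function in brackets is the tangent line at $q$. Its value at $1$, namely $\varphi_{K_+}(v)$, is therefore the same for all such $v$.

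Suppose two such points have directions $v\ne v'$, with components $p_+$ and $p_+'$. Then
$$p_+\cdot(v-v')\ge0\ge p_+'\cdot(v-v').$$
Some point between $p_+$ and $p'_+$ is thus orthogonal to $v-v'$, and hence parallel to $v+v'$. That point is close to $\xi_+$, whereas the direction of $v+v'$ is close to that of $\xi_++\xi_-$. For small $\delta$ this contradicts linear independence. ∎

Fix the constants
$$\omega=\exp(2\pi i/3),\quad\lambda=\tfrac{\sqrt3}2,\quad a=\tfrac{c_0}3,\quad a_k=a\lambda^k,\quad\eta_k=\tfrac{2^{-k}}{100},\quad\delta_k=\delta(\eta_k).$$

### 5.3 The terminal cost and the three targets

Let $\tau>0$ be small. For $j=0,1,2$, let $\sigma_j=-1$ on $[0,j\tau/2)$ and $\sigma_j=1$ on the rest of $[0,\tau]$.

First take $\kappa=0$, starting point $e$, and terminal cost $\psi_0=a(1-|z|)$. Let $\vartheta$ be the polar angle of $n$. Since $|b|^2\ge\dot\vartheta^2/\beta$, the cost is at least
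$$\int_0^\tau\big(\dot\vartheta^2/\beta+2-2\sigma_j\cos\vartheta\big)dt+a-a\sin\vartheta(\tau).$$
For small $\tau$, this functional is coercive and strictly convex on $\{\vartheta\in H^1(0,\tau):\vartheta(0)=0\}$. Its unique minimizer satisfies
$$\ddot\vartheta_j=\beta\sigma_j\sin\vartheta_j,\qquad\dot\vartheta_j(\tau)=\tfrac{a\beta}2\cos\vartheta_j(\tau).$$
Thus $\dot\vartheta_j=a\beta/2+O(\tau)\in(0,1)$. The lower bound is attained by following $\vartheta_j$ along any meridian.

The three numbers $\vartheta_j(\tau)$ are distinct. Suppose instead that $\vartheta_j(\tau)=\vartheta_l(\tau)$ with $j<l$. Then $v=\vartheta_j-\vartheta_l$ satisfies
$$\ddot v=c(t)v+f,\qquad v(0)=v(\tau)=\dot v(\tau)=0,$$
where $|c|\le\beta$ and $f=\beta(\sigma_j-\sigma_l)\sin\vartheta_l$ is nonnegative and not identically zero. Let $\ddot\phi=c\phi$, with $\phi(0)=0$ and $\dot\phi(0)=1$. For small $\tau$, $\phi>0$ on $(0,\tau]$. Integration by parts gives $\int f\phi=0$, a contradiction.

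Put $z_j=\omega^j\sin\vartheta_j(\tau)$. Choose a smooth $\chi$ that vanishes near zero and satisfies $0\le\chi'\le2$ and $\chi(r)\le r$, with equality for $r\ge\frac12\min_j|z_j|$. Define
$$\psi(z,x_3)=a-a\chi(|z|)+c_1\prod_{j=0}^2|z^2-z_j^2|^2,$$
where $c_1>0$ is so small that $|\nabla\psi|\le c_0$ on the unit ball. This function is smooth and even. It satisfies $\psi\ge\psi_0\ge0$, and $\psi=\psi_0$ exactly when $z$ is one of the six points $\pm z_j$.

Let $g^\circ_j$ be the value function for $\kappa=0$, $\sigma_j$ and $\psi$. Since the $|z_j|$ are distinct, every optimal path from $e$ ends at $\pm z_j$. There $\nabla\psi=\mp a\omega^j$. The derivative of the flow is the identity up to $O(\tau)$. So every optimal $b$ satisfies
$$\nabla I(e,b)=\mp a\omega^j+O(\tau),$$
with a constant depending only on $\alpha$.

The deterministic controls form a weakly compact set. On it, $I$ is lower semicontinuous and $\nabla I$ is continuous, jointly with the starting point. By Danskin's formula for the derivative of a minimum, $K[g_j^\circ]$ is the convex hull of the gradients above. Its longest vectors are extreme points, so they are among these gradients.

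Fix $\tau\le c_0/8$ so small that the error $O(\tau)$ is at most $\delta_0a/2$. This fixes $\psi$. Apply Lemma 5.2 to $g^\circ_j$ with $r=\delta=\delta_0a/2$, and fix a permitted $w\le c_0/16$.

The value functions for parameter $\kappa$ converge uniformly to $g_j^\circ$ as $\kappa\to0$. Choose $\kappa_0\in(0,1]$ so that they are within $w^2$ of $g_j^\circ$ for $|\kappa|\le\kappa_0$, and fix such a $\kappa$.

Let $\mathsf P_0(j)$ be the problem in which one waits for the time supplied by Lemma 5.2 and then uses $\sigma_j$. Its horizon is at most $c_0/4$. Its value function $g_{0,j}$ satisfies
$$d_H(K[g_{0,j}],[a\omega^j])\le\delta_0a.$$

### 5.4 Adding infinitely many initial stages

On $\ell^2(\mathbb Z_3)$ define
$$\mathsf Df(j)=\tfrac12\big(f(j+1)-f(j-1)\big).$$
This operator is normal, with eigenvalues $0$ and $\pm i\lambda$, so its norm is $\lambda$. The vectors $\xi_k^\circ(j)=a(i\lambda)^k\omega^j$ satisfy $\xi^\circ_{k+1}=\mathsf D\xi^\circ_k$.

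We construct problems $\mathsf P_k(j)$, with value functions $g_{k,j}$, and vectors $\xi_k(j)\in\mathbb C$ such that
$$d_H\big(K[g_{k,j}],[\xi_k(j)]\big)\le\delta_ka_k,\qquad\|\xi_k-\xi_k^\circ\|_{\ell^2}\le2a_k\sum_{l<k}\eta_l\le\frac{a_k}{10}.\tag{5.7}$$
This holds for $k=0$ with $\xi_0=\xi^\circ_0$.

Assume (5.7) for $k$. Lemma 5.3 applies to $\xi_+=\xi_k(j+1)$ and $\xi_-=-\xi_k(j-1)$. It gives $q_k(j)\in[0.49,0.51]$ and $\xi_{k+1}(j)$ such that the function
$$\bar g_j=q_k(j)\,g_{k,j+1}+(1-q_k(j))\,g_{k,j-1}$$
satisfies
$$K[\bar g_j]^*=\{\pm\xi_{k+1}(j)\},\qquad|\xi_{k+1}(j)-\mathsf D\xi_k(j)|\le\eta_ka_k.\tag{5.8}$$
The second part of (5.7) follows for $k+1$, because $\|\mathsf D\|=\lambda$ and $\sqrt3\,a_k=2a_{k+1}$.

The problem $\mathsf P_{k+1}(j)$ has three phases.

1. Wait for a time $s$, with target $e$.
2. Keep the target $e$ for a further time $s'$. As Borel functions of the Brownian increment over this phase, generate three independent signs $\varepsilon_k(l)$, $l\in\mathbb Z_3$, with $P(\varepsilon_k(l)=1)=q_k(l)$.
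3. Run $\mathsf P_k(j+\varepsilon_k(j))$ with the subsequent Brownian increments.

As $s'\to0$, the value function at the start of phase 2 converges uniformly to $\bar g_j$. Choose $w$ small, and then $s'\le w$ so small that the error is at most $w^2$. Lemma 5.2 with $r=0$ supplies $s\in[w,2w]$ for which the first part of (5.7) holds at $k+1$.

The added length $\ell_k=s+s'$ can be as small as we wish. Before choosing it, use upper semicontinuity and (5.4) to choose $r_k\in(0,1]$ such that, for $|n-e|\le r_k$ and all $j$,
$$D^+g_{k,j}(n)\text{ lies within }2\delta_ka_k\text{ of }[\xi_k(j)],\qquad g_{k,j}(n)\ge g_{k,j}(e)-2a_k|n-e|.\tag{5.9}$$
We require $\ell_k\le\ell_{k-1}/2$ for $k\ge1$, so that $t_k:=\sum_{l\ge k}\ell_l\le2\ell_k$. We also take $\ell_k$ so small that
$$\sqrt{t_k}+t_k/r_k\le2^{-k}a_k^2.\tag{5.10}$$
All horizons then stay below $c_0/2$.

Place the $k$-th added stage on $[t_{k+1},t_k]$, and place $\mathsf P_0$ on $[t_0,T]$. This defines $T$. Let $(\mathcal F_t)$ be the Brownian filtration.

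We define the labels by coupling from the past [16]. The random maps $\phi_k(j)=j+\varepsilon_k(j)$ are independent. With probability at least $3^{-5}$, the map $\phi_{k+1}$ sends $(0,1,2)$ to $(1,2,1)$ and $\phi_k$ sends both $1$ and $2$ to $0$. In that case $\phi_k\circ\phi_{k+1}$ is constant. Almost surely this happens for infinitely many $k$. Hence
$$j_k=\lim_{N\to\infty}\phi_k\circ\cdots\circ\phi_N(0)$$
exists and is $\mathcal F_{t_k}$-measurable. Writing $\varepsilon_k=\varepsilon_k(j_{k+1})$, we have
$$j_k=j_{k+1}+\varepsilon_k,\qquad P(\varepsilon_k=1\mid\mathcal F_{t_{k+1}})=q_k(j_{k+1}).$$

The target of Theorem 3 is
$$y(t)=e\quad(t<T-\tau),\qquad y(t)=\sigma_{j_0}(t-T+\tau)\,e\quad(t\ge T-\tau).$$
Given $\mathcal F_{t_k}$, the remaining problem is $\mathsf P_k(j_k)$.

### 5.5 There is no strong optimal control

Suppose that the infimum over strong admissible controls is attained. By Theorem 1(b) and Lemma 5.1, the minimizer is an optimal control $b$ for the one-spin problem. Let $n$ be its state. Constants below do not depend on $k$.

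**Step 1: the adjoint process.** Keep the process $b$ fixed. Let $I_t(z)$ be the conditional expectation, given $\mathcal F_t$, of the cost on $[t,T]$ when the state is restarted from $z\in S^2$ at time $t$. Put $p_t=\nabla I_t(n_t)$. This is the usual adjoint process, and it is bounded. It satisfies
$$|p_s-E[p_t\mid\mathcal F_s]|\le C\sqrt{t-s}\quad(s\le t),\qquad|b_t|\le C|p_t|\ \text{ a.e.},\qquad p_{t_k}\in D^+g_{k,j_k}(n_{t_k}).\tag{5.11}$$

For the first property, let $\Phi_{s,t}$ be the flow of (5.1). For unit vectors $v\perp n_s$, the chain rule gives
$$p_s\cdot v=E[p_t\cdot D\Phi_{s,t}(n_s)v\mid\mathcal F_s]+O(t-s).$$
The conditional means of $|D\Phi_{s,t}(n_s)v-v|$ and $|n_t-n_s|$ are $O(\sqrt{t-s})$. The first bound controls the tangential component in (5.11). The second controls the normal component, since $p_t\perp n_t$.

The second property follows from the first-order condition
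$$(2b_t+B(n_t)^{\mathsf T}p_t)\cdot(b'-b_t)\ge0\qquad(|b'|\le1)$$
of the stochastic maximum principle [17, Chapter 3], on taking $b'=0$.

For the third, $I_{t_k}\ge g_{k,j_k}$ everywhere, and optimality gives equality at $n_{t_k}$.

**Step 2: the orientations are consistent.** Let $\theta_k\xi_k(j_k)$ be the point of $[\xi_k(j_k)]$ nearest to $p_{t_k}$. Then $|\theta_k|\le1$, and $\theta_k$ is $\mathcal F_{t_k}$-measurable. By (5.2) and (5.9)–(5.11),
$$E|p_{t_k}-\theta_k\xi_k(j_k)|\le2\delta_ka_k+Ct_k/r_k\le C2^{-k}a_k.\tag{5.12}$$
The first part of (5.11) now gives
$$E\big|\theta_{k+1}\xi_{k+1}(j_{k+1})-E[\theta_k\xi_k(j_k)\mid\mathcal F_{t_{k+1}}]\big|\le C2^{-k}a_k.$$

Put $\xi_\pm=\pm\xi_k(j_{k+1}\pm1)$. The conditional expectation above equals $A_+\xi_++A_-\xi_-$, where
$$A_\pm=E[\theta_k\varepsilon_k1_{\varepsilon_k=\pm1}\mid\mathcal F_{t_{k+1}}].$$
By (5.8), $\xi_{k+1}(j_{k+1})$ is within $\eta_ka_k$ of $\frac12(\xi_++\xi_-)$. The vectors $\xi_\pm/a_k$ are uniformly linearly independent, so $E|A_\pm-\theta_{k+1}/2|\le C2^{-k}$. Adding these two bounds gives
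$$E\big|E[\theta_k\varepsilon_k\mid\mathcal F_{t_{k+1}}]-\theta_{k+1}\big|\le C2^{-k}.$$
Iterating, we obtain for all $N>k$
$$E\big|E[\theta_k\,\varepsilon_k\varepsilon_{k+1}\cdots\varepsilon_{N-1}\mid\mathcal F_{t_N}]-\theta_N\big|\le C2^{-k}.\tag{5.13}$$

**Step 3: the Brownian filtration forces $\theta_N\to0$.** We claim that every $\theta\in L^1(\mathcal F_{t_k})$ satisfies
$$E[\theta\,\varepsilon_k\cdots\varepsilon_{N-1}\mid\mathcal F_{t_N}]\to0\quad\text{in }L^1\text{ as }N\to\infty.\tag{5.14}$$

This is the step that needs $b$ to be strong. The increments of $W$ on the intervals $[t_l,t_k]$, $l>k$, generate $\mathcal F_{t_k}$ up to null sets. So it suffices to treat a bounded $\theta$ that depends only on the increments in one such interval.

For such $\theta$, we have $E[\theta\varepsilon_k\cdots\varepsilon_{l-1}\mid\mathcal F_{t_l}]=f(j_l)$ with $f$ deterministic. For $N>l$, the expression in (5.14) equals $(\mathsf D_{N-1}\cdots\mathsf D_lf)(j_N)$, where
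$$\mathsf D_if(j)=q_i(j)f(j+1)-(1-q_i(j))f(j-1).$$
Since $\|\mathsf D_i\|\le\lambda+0.02<0.9$, it tends to zero. This proves (5.14).

By (5.13) and (5.14), $\limsup_NE|\theta_N|\le C2^{-k}$ for every $k$. Hence $E|\theta_N|\to0$.

**Step 4: a better control.** By Step 3 and (5.12), $E|p_{t_k}|=o(a_k)$. By (5.10) and (5.11), $E\int_0^{t_k}|b|\,dt=o(a_kt_k)$. Then (5.2) gives $E|n_{t_k}-e|=o(a_kt_k)$.

Estimate (5.9) and the Lipschitz bound imply, on all of $S^2$,
$$g_{k,j}(n)\ge g_{k,j}(e)-2a_k|n-e|-C|n-e|^2/r_k.$$
The running cost is nonnegative. So (5.2) and (5.10) give
$$\Lambda(y)\ge E\,g_{k,j_k}(n_{t_k})\ge E\,g_{k,j_k}(e)-o(a_k^2t_k).\tag{5.15}$$

On the other hand, (5.7) shows that each $K=K[g_{k,j}]$ satisfies
$$\varphi_K(1)+\varphi_K(i)\ge\rho(K)\ge a_k/2.$$
Hence some deterministic $v\in\{1,i\}\subset e^\perp$ has $E\,\varphi_{K[g_{k,j_k}]}(v)\ge a_k/4$.

On $[0,t_k]$ use the constant control $b'=a_kB(e)^{\mathsf T}v/(8\beta)$. It satisfies $B(e)b'=a_kv/8$ and $|b'|^2\le a_k^2/64$. Dynamic programming, (5.2) and (5.3) yield
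$$\Lambda(y)\le E\,g_{k,j_k}(e)+\frac{a_k^2t_k}{64}-\frac{a_k^2t_k}{32}+Ct_k^{3/2}.$$
By (5.10), $t_k^{3/2}=o(a_k^2t_k)$. For large $k$ this contradicts (5.15), and Theorem 3 is proved. ∎
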